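\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Complemented copies of $\ell_p$ in Orlicz spaces]{Complemented copies of $\ell_p$ in Orlicz spaces, dilations and $F_\sigma$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sets that occur as the set of those $p$ for which $\ell_p$ is complemented in a separable Orlicz sequence space. For prescribed indices $1<\alpha\le\beta<\infty$ they are exactly the $F_\sigma$-subsets of $[\alpha,\beta]$, and each of them is realized by a minimal Orlicz function. In particular, such a set need not be closed. For $\alpha=1$ the only further restriction is that the set contains $1$. The proof uses a necessary and sufficient condition for $\ell_N$ to be isomorphic to a complemented subspace of $\ell_M$, which takes the form of one inequality for dilations of finite sequences.

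As an application, we describe the sets of $p$ for which a Banach space of non-trivial type contains $\ell_p^n$ uniformly complemented. Orlicz function spaces are treated in the Appendix.
\end{abstract}
\maketitle

\section{Introduction}

The problem studied here goes back to the work of Lindberg \cite{Lin73} and of Lindenstrauss and Tzafriri \cite{LT72,LT73} on the structure of Orlicz sequence spaces; see \cite[Chapter~4]{LT77} for a systematic account. Given a separable Orlicz sequence space $\ell_M$, consider the following two properties of a number $p\ge1$:
\begin{equation}\label{sub}
\ell_p\ \text{is isomorphic to a subspace of}\ \ell_M,
\end{equation}
and
\begin{equation}\label{comp}
\ell_p\ \text{is isomorphic to a complemented subspace of}\ \ell_M.
\end{equation}
Property \eqref{sub} holds if and only if $p$ belongs to the interval $[\alpha_M,\beta_M]$ determined by the indices of $M$ \cite[Theorem~4.a.9]{LT77}. The set $Q(\ell_M)$ of all $p$ satisfying \eqref{comp} is much less rigid. Lindenstrauss and Tzafriri showed that it can be the whole of this interval, and also that it can be empty.

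More generally, one can ask when an Orlicz space $\ell_N$ embeds complementably into $\ell_M$. It suffices that $N$ be equivalent to a limit of the functions $M(\lambda t)/M(\lambda)$, and it is necessary that $N$ not be ``strongly non-equivalent'' to this family \cite[Section~4.b]{LT77}. Kalton \cite{Kal90} proved that the sufficient condition is not necessary, even for $N(t)=t^p$ and minimal $M$. He also gave finer conditions, in which the ratios $M(\lambda t)/(M(\lambda)N(t))$ are averaged against probability measures.

The inverse problem asks which sets have the form $Q(\ell_M)$. Hern\'andez and Rodr\'iguez-Salinas \cite{HR88} proved that, for $1<\alpha\le\beta<\infty$, every \emph{closed} subset of $[\alpha,\beta]$ equals $Q(\ell_M)$ for some $M$ with indices $\alpha$ and $\beta$. In \cite{HR89} they realized every closed set by means of ``singular'' copies of $\ell_p$, that is, copies of the kind found by Kalton. Both papers contain parallel results for function spaces; see also the survey \cite{Her04}. These results leave open whether $Q(\ell_M)$ has to be closed and, if not, which sets are possible.

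Our main aim is to solve this inverse problem for all separable Orlicz sequence spaces. By Theorem \ref{main}, the possible sets are precisely the $F_\sigma$-subsets of $[\alpha,\beta]$, subject only to the condition that they contain $1$ if $\alpha=1$. For instance, there is a minimal Orlicz sequence space with indices $2$ and $3$ in which $\ell_p$ is complemented exactly for the rational $p\in[2,3]$. No separable Orlicz sequence space has this property with the irrationals in place of the rationals.

The basic tool is a criterion for complemented embeddings, Theorem \ref{crit}, which is proved in Section \ref{S-crit}. One of its forms is an inequality for dilations of a vector and a functional. The other is a condition on averages, and we regard it as a variant of the conditions of \cite{Kal90}: the use of probability measures on the set of dilates is due to Kalton. In Section \ref{S-main} we encode Orlicz functions by infinite words and deduce Theorem \ref{main} from a combinatorial statement about partial sums of such words.

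Section \ref{S-local} contains an application to the local theory of Banach spaces. The set of $p$ for which $\ell_p$ is finitely representable in a given space is always closed. We show that its complemented analogue can be any relatively compact $F_\sigma$-subset of $(1,\infty)$ containing $2$. The combinatorial statement is proved in Section \ref{S-words}, by a hierarchical construction of the type used for minimal flows with many invariant measures (cf.\ \cite{Wil84}). Finally, in the Appendix we extend the realization theorem of \cite{HR88} for Orlicz function spaces from closed sets to $F_\sigma$-sets.

\section{Preliminaries and statements of the main results}

All spaces are real. The unit vectors are denoted by $e_n$, and $c_{00}$ is their linear span. For a Banach space $X$, let $Q(X)$ be the set of all $p\in[1,\infty)$ such that $\ell_p$ is isomorphic to a complemented subspace of $X$.

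\subsection{Orlicz sequence spaces}

An \emph{Orlicz function} is a convex function $M$ on $[0,\infty)$ such that $M(0)=0$, $M(t)>0$ for $t>0$, and $M(1)=1$. We put
\[
\rho_M(x):=\sum_iM(|x_i|),\qquad \|x\|_M:=\inf\{s>0:\ \rho_M(x/s)\le1\},
\]
and $\ell_M$ is the space of sequences of finite norm. Throughout, Orlicz functions satisfy the $\Delta_2$-condition at zero. Equivalently, $\ell_M$ is separable, and then $(e_n)$ is a symmetric basis of it. Thus $tM'(t)\le bM(t)$ on $(0,1)$ for some $b>1$. The norm depends only on the restriction of $M$ to $[0,1]$, so we may and do assume that $M(t)=t^b$ for $t>1$. Then
\begin{equation}\label{power}
\theta^bM(t)\le M(\theta t)\le\theta M(t),\qquad 0\le\theta\le1,\ t\ge0.
\end{equation}

Let $M^*(s):=\sup_{t\ge0}(st-M(t))$ be the Young conjugate of $M$, and let $\|y\|_M':=\sup\{\langle x,y\rangle:\|x\|_M\le1\}$ be the dual norm. We will use the standard facts that
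\begin{equation}\label{modular}
\begin{gathered}
\|x\|_M\le\max\{1,\rho_M(x)\},\qquad \|y\|'_M\le1+\rho_{M^*}(y),\\
\|y\|'_M\le1\ \Longrightarrow\ \rho_{M^*}(y)\le1,\qquad M^*(M(t)/t)\le M(t).
\end{gathered}
\end{equation}
The sum of $l$ distinct unit vectors has norm $\varphi_M(l):=1/M^{-1}(1/l)$ and dual norm $l/\varphi_M(l)$.

\subsection{Dilates, indices and minimal functions}

For $0<\lambda\le1$ we set $M_\lambda(t):=M(\lambda t)/M(\lambda)$. These functions also satisfy \eqref{power}, and the conjugate of $M_\lambda$ is
\begin{equation}\label{conj}
M_\lambda^*(s)=\frac1{M(\lambda)}\,M^*\Big(\frac{sM(\lambda)}{\lambda}\Big).
\end{equation}
The indices of $M$ are
\begin{align*}
\alpha_M&:=\sup\Big\{p:\ \sup_{0<\lambda,t\le1}M_\lambda(t)/t^p<\infty\Big\},\\
\beta_M&:=\inf\Big\{p:\ \inf_{0<\lambda,t\le1}M_\lambda(t)/t^p>0\Big\}.
\end{align*}
The space $\ell_M$ is reflexive if and only if $\alpha_M>1$.

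Let $E_M$ be the closure of $\{M_\lambda:0<\lambda\le1\}$ in $C[0,1]$. It is a compact set, and $\ell_F$ is isomorphic to a complemented subspace of $\ell_M$ for every $F\in E_M$ \cite[Section~4.b]{LT77}. The function $M$ is called \emph{minimal} if $E_F=E_M$ for every $F\in E_M$. Equivalently, $M\in E_F$ for every $F\in E_M$.

\subsection{The main results}

\begin{theorem}\label{main}
Let $1\le\alpha\le\beta<\infty$ and $H\subset[\alpha,\beta]$. The following conditions are equivalent:

$(i)$ there is an Orlicz function $M$ with $\alpha_M=\alpha$, $\beta_M=\beta$ and $Q(\ell_M)=H$;

$(ii)$ $H$ is an $F_\sigma$-set, and $1\in H$ in the case $\alpha=1$.

Moreover, if $\alpha>1$, then $M$ can be chosen to be minimal.
\end{theorem}

\begin{remark}
If $M$ is minimal and $\alpha_M<\beta_M$, then no $F\in E_M$ is equivalent to a power. Indeed, otherwise $M\in E_F$ would be equivalent to the same power. So, for $1<\alpha<\beta$, none of the complemented copies of $\ell_p$ in our examples comes from the sufficient condition of Lindenstrauss and Tzafriri.
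\end{remark}

To state the criterion, denote by $D_kx$ the sequence obtained by repeating each coordinate of $x$ exactly $k$ times. For a pair of Orlicz functions $M,N$ and $K\ge1$, put
\[
\Psi_K(\lambda,t):=M_\lambda\Big(\frac tK\Big)+M_\lambda^*\Big(\frac{N(t)}{Kt}\Big),\qquad 0<\lambda,t\le1.
\]

\begin{theorem}\label{crit}
For Orlicz functions $M$ and $N$ the following conditions are equivalent:

$(i)$ $\ell_N$ is isomorphic to a complemented subspace of $\ell_M$;

$(ii)$ there is a constant $C$ such that, for all $x,y\in c_{00}$,
\begin{equation}\label{dil}
\inf_{k\in\mathbb N}\ \frac1k\,\|D_kx\|_M\,\|D_ky\|_M'\le C\,\|x\|_N\,\|y\|_N';
\end{equation}

$(iii)$ there is $K\ge1$ such that for every $\delta\in(0,1)$ some finitely supported probability measure $\mu$ on $(0,1]$ satisfies
\begin{equation}\label{aver}
\int\Psi_K(\lambda,t)\,d\mu(\lambda)\le N(t),\qquad \delta\le t\le1.
\end{equation}
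\end{theorem}

Orlicz sequence spaces are isomorphic to their squares. Hence Pe\l czy\'nski's decomposition method gives their isomorphic classification.

\begin{corollary}
The spaces $\ell_M$ and $\ell_N$ are isomorphic if and only if \eqref{dil} holds both for the pair $M,N$ and for the pair $N,M$.
\end{corollary}

\section{Dilations and complemented embeddings}\label{S-crit}

\subsection{Elementary properties}

The function $\Psi_K$ is non-decreasing in $t$. By convexity,
\begin{equation}\label{scale}
\Psi_{AK}\le A^{-1}\Psi_K,\qquad A\ge1.
\end{equation}
If $\lambda/4\le\lambda'\le\lambda$, then \eqref{power} yields $4^{-b}M_\lambda\le M_{\lambda'}\le4^bM_\lambda$. Therefore
\begin{equation}\label{round}
M_{\lambda'}(t)\le M_\lambda(4^bt),\qquad M^*_{\lambda'}(s)\le M^*_\lambda(4^bs).
\end{equation}
So, after replacing $K$ by $4^bK$, we may assume that the measure in \eqref{aver} is supported by $\{4^{-j}:j\ge1\}$, or by $\{e^{-\tau}:\tau=0,1,\dots\}$.

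Put $\lambda_k:=M^{-1}(1/k)$. For every $\lambda\in(0,1]$ we have $\lambda/2\le\lambda_k\le\lambda$ with $k=\lceil1/M(\lambda)\rceil$. By definition, $\|D_kx\|_M=\lambda_k^{-1}\|x\|_{M_{\lambda_k}}$. The averaging projection onto the range of $D_k$ has norm one, and hence $\|D_ky\|'_M=k\lambda_k\|y\|'_{M_{\lambda_k}}$. Thus
\begin{equation}\label{product}
\frac1k\,\|D_kx\|_M\|D_ky\|'_M=\|x\|_{M_{\lambda_k}}\|y\|'_{M_{\lambda_k}}.
\end{equation}

We also recall the usual diagonal argument. If the sets $I_n$, $n\in\sigma$, are pairwise disjoint and $\sigma$ is finite, then $\sum z_n\chi_{I_n}$ is the average of $(\sum\epsilon_n\chi_{I_n})(\sum\epsilon_nz_n)$ over all signs $\epsilon_n$. Consequently, for every lattice norm,
\begin{equation}\label{diag}
\Big\|\sum_{n\in\sigma}|z_n|\chi_{I_n}\Big\|\le\max_{\epsilon_n=\pm1}\Big\|\sum_{n\in\sigma}\epsilon_nz_n\Big\|.
\end{equation}

\subsection{From disjoint vectors to measures}

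\begin{lemma}\label{blocks}
Let $0<\gamma\le1$. Suppose that for every $m$ there are pairwise disjoint finite sets $I_1,\dots,I_m$ and non-negative vectors $u_n,v_n$ supported by $I_n$ such that $\langle u_n,v_n\rangle\ge\gamma$ and
\[
\Big\|\sum_{n\in\sigma}u_n\Big\|_M\le\varphi_N(|\sigma|),\qquad
\Big\|\sum_{n\in\sigma}v_n\Big\|'_M\le\frac{|\sigma|}{\varphi_N(|\sigma|)}
\]
for every non-empty $\sigma\subset\{1,\dots,m\}$. Then condition $(iii)$ of Theorem \ref{crit} holds.
\end{lemma}

\begin{proof}
Given $\delta$, take $m\ge1/N(\delta)$ and put $u:=\sum u_n$, $v:=\sum v_n$. Taking one-point sets $\sigma$, we see that $u(i)\le1$ for all $i$, $\rho_M(u)\le m$ and $\rho_{M^*}(v)\le m$.

Let $\delta\le t\le1$ and $l:=\lfloor1/N(t)\rfloor$. Then $1\le l\le m$ and $N(t)\le1/l\le2N(t)\le N(2t)$. Hence $\varphi_N(l)\le1/t$ and $l/\varphi_N(l)\le2t/N(t)$. By \eqref{modular}, for $|\sigma|=l$ we obtain
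\[
\sum_{n\in\sigma}\rho_M(tu_n)\le1,\qquad\sum_{n\in\sigma}\rho_{M^*}\Big(\frac{N(t)}{2t}v_n\Big)\le1.
\]
Averaging over all such $\sigma$ gives
\begin{equation}\label{twomod}
\rho_M(tu)\le2mN(t),\qquad\rho_{M^*}\Big(\frac{N(t)}{2t}v\Big)\le2mN(t).
\end{equation}

Set $R:=4/\gamma$ and
\[
J:=\{i:\ u(i)v(i)>\tfrac\gamma2M(u(i))\},\qquad Z:=\sum_{i\in J}M(u(i)).
\]
The coordinates outside $J$ contribute at most $\gamma m/2$ to $\langle u,v\rangle\ge\gamma m$. Therefore Young's inequality and \eqref{power} give
\[
\frac{\gamma m}2\le\sum_{i\in J}u(i)v(i)\le\sum_{i\in J}\big(M(Ru(i))+M^*(v(i)/R)\big)\le R^bZ+\frac{\gamma m}4,
\]
whence $Z\ge R^{-b-1}m$.

Let $\mu$ be the probability measure that places the mass $M(u(i))/Z$ at the point $u(i)$ for each $i\in J$. On $J$ we have $M(u(i))/u(i)\le Rv(i)/2$. So, by \eqref{conj} and \eqref{twomod},
\[
\int\Psi_R(\lambda,t)\,d\mu(\lambda)\le\frac1Z\Big(\rho_M(tu)+\rho_{M^*}\Big(\frac{N(t)}{2t}v\Big)\Big)\le4R^{b+1}N(t).
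\]
In view of \eqref{scale}, inequality \eqref{aver} holds with $K=4R^{b+2}$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

$(i)\Rightarrow(iii)$. Let $T:\ell_N\to\ell_M$ and $S:\ell_M\to\ell_N$ satisfy $ST=\mathrm{Id}$. Choose $n_1<n_2<\dots$ so that $Te_{n_j}$ converges coordinatewise, and put
\[
x_j:=T(e_{n_{2j}}-e_{n_{2j-1}}),\qquad y_j:=S^*e_{n_{2j}}.
\]
Then $\langle x_j,y_j\rangle=1$ and $x_j\to0$ coordinatewise. Passing to a subsequence, we find successive finite intervals $I_j$ such that $\|x_j-x_j\chi_{I_j}\|_M\le1/(2\|S\|)$. For $|\sigma|=l$ and all signs,
\[
\Big\|\sum_{j\in\sigma}\pm x_j\Big\|_M\le2\|T\|\varphi_N(l),\qquad
\Big\|\sum_{j\in\sigma}\pm y_j\Big\|'_M\le\frac{\|S\|\,l}{\varphi_N(l)}.
\]
By \eqref{diag}, the vectors $u_j:=|x_j|\chi_{I_j}/(2\|T\|)$ and $v_j:=|y_j|\chi_{I_j}/\|S\|$ satisfy the assumptions of Lemma \ref{blocks} with $\gamma=1/(4\|S\|\|T\|)$.

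\smallskip
$(iii)\Rightarrow(i)$. Let $\mu_n$ satisfy \eqref{aver} with $\delta=2^{-n}$ and be supported by $\{4^{-j}:j\ge1\}$. Put $k_{nj}:=\lfloor\mu_n(\{4^{-j}\})/M(4^{-j})\rfloor$. Choose pairwise disjoint finite sets $I_n$ and vectors $u_n,v_n$ supported by $I_n$ as follows: for each $j$, on $k_{nj}$ points of $I_n$ the vector $u_n$ equals $4^{-j}$ and $v_n$ equals $4^jM(4^{-j})$, and there are no other points in $I_n$. Since $\sum_jM(4^{-j})\le1/3$, we have
\begin{equation}\label{pairing}
\langle u_n,v_n\rangle=\sum_jk_{nj}M(4^{-j})\in[2/3,1].
\end{equation}
Moreover, \eqref{conj} and \eqref{aver} imply that
\begin{equation}\label{un}
\rho_M\Big(\frac tKu_n\Big)+\rho_{M^*}\Big(\frac{N(t)}{Kt}v_n\Big)\le N(t),\qquad2^{-n}\le t\le1.
\end{equation}

Define $Tz:=\sum z_nu_n$ and $Sx:=(\langle x,v_n\rangle)_n$. If $\|z\|_N\le1$, we apply \eqref{un} with $t_n:=\max\{|z_n|,2^{-n}\}$ and get $\rho_M(Tz/K)\le\sum N(t_n)\le2$. Thus $\|T\|\le2K$.

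If $\|x\|_M\le1$, put $t_n:=\max\{N^{-1}(\rho_M(x\chi_{I_n})),2^{-n}\}$. Again $t_n\le1$ and $\sum N(t_n)\le2$. Young's inequality and \eqref{un} yield
\[
\frac{N(t_n)}{Kt_n}\,|\langle x,v_n\rangle|\le\rho_M(x\chi_{I_n})+N(t_n)\le2N(t_n).
\]
Hence $|\langle x,v_n\rangle|\le2Kt_n$, and so $\|S\|\le4K$. By \eqref{pairing}, $ST$ is an invertible diagonal operator on $\ell_N$, which proves $(i)$.

\smallskip
$(iii)\Rightarrow(ii)$. Let $x,y\in c_{00}$ and $\|x\|_N=\|y\|'_N=1$. For each $i$ in the support of $y$ we choose $s_i\in(0,1]$ as follows. The function $N(t)/t$ is continuous and non-decreasing on $(0,1]$, and it equals $1\ge|y_i|$ at $t=1$. If it takes the value $|y_i|/2$, let $s_i$ be a point where it does. Then $N(s_i)=s_i|y_i|-N(s_i)\le N^*(|y_i|)$. Otherwise it exceeds $|y_i|/2$ everywhere, and we take any $s_i$ with $N(s_i)\le2^{-i}$. As a result,
\[
|y_i|\le2N(s_i)/s_i\quad\text{for all such }i,\qquad\sum_iN(s_i)\le2.
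\]
Take $\delta$ smaller than all $s_i$ and all non-zero $|x_i|$. Summing \eqref{aver} over these points, we find $\lambda$ such that
\[
\rho_{M_\lambda}(x/K)+\rho_{M^*_\lambda}(y/(2K))\le3.
\]
By \eqref{round}, the same holds for a suitable $\lambda_k$, with $K':=4^bK$ in place of $K$. Then \eqref{modular} gives $\|x\|_{M_{\lambda_k}}\le3K'$ and $\|y\|'_{M_{\lambda_k}}\le8K'$. It remains to apply \eqref{product}.

\smallskip
$(ii)\Rightarrow(iii)$. Put $K:=12C+1$ and $t_j:=N^{-1}(2^{-j})$. Given $\delta$, choose $m$ with $t_m\le\delta$. Let $w_0,\dots,w_m$ be non-negative numbers with sum one, and let $n_j:=\lfloor2^jw_j\rfloor+1$. Consider a vector $x$ having $n_j$ coordinates equal to $t_j$, and a vector $y$ having $n_j$ coordinates equal to $N(t_j)/t_j$, for $0\le j\le m$. By \eqref{modular}, both $\rho_N(x)$ and $\rho_{N^*}(y)$ are at most $\sum n_j2^{-j}\le3$. Thus $\|x\|_N\le3$ and $\|y\|_N'\le4$.

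According to \eqref{dil} and \eqref{product}, there is $\lambda$ with $\|x\|_{M_\lambda}\|y\|'_{M_\lambda}\le K$. Both vectors have a coordinate equal to $1$, so each factor is at least $1$. Hence each factor is at most $K$, and therefore
\[
\sum_{j=0}^mw_j2^j\Psi_K(\lambda,t_j)\le\rho_{M_\lambda}(x/K)+\rho_{M^*_\lambda}(y/K)\le2.
\]
Since the $w_j$ were arbitrary, the separation theorem shows that the convex hull of the vectors $(2^j\Psi_K(\lambda,t_j))_{j=0}^m$, $0<\lambda\le1$, meets the open convex set $\{z:\max_jz_j<3\}$. So there is a finitely supported probability measure $\mu$ with $\int\Psi_K(\lambda,t_j)\,d\mu\le3\cdot2^{-j}$ for $0\le j\le m$. For $t_{j+1}\le t\le t_j$, monotonicity gives $\int\Psi_K(\lambda,t)\,d\mu\le6N(t)$. By \eqref{scale}, we obtain \eqref{aver} with the constant $6K$. \qed

\section{Proof of Theorem \ref{main}}\label{S-main}

We first translate Theorem \ref{crit} into a statement about partial sums.

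A \emph{word} is a finite or infinite sequence of real numbers, called its letters. A \emph{subword} is a finite block of consecutive letters. The length of a finite word $w$ is denoted by $|w|$, and its \emph{mean} is the average of its letters. Two words of the same length are \emph{$\varepsilon$-close} if their corresponding letters differ by at most $\varepsilon$. For an infinite word $a=(a_i)_{i\ge1}$ and an integer $\tau\ge0$, we write $a^{\langle\tau\rangle}:=(a_{\tau+i})_{i\ge1}$. Finally,
\[
S^q_j(w):=\sum_{i=1}^j(w_i-q),\qquad S_0^q(w):=0.
\]

Let $a$ be an infinite word with letters in $[r,b]$, where $1\le r\le b$ and $b>1$. Let $f$ be the continuous function on $[0,\infty)$ with $f(0)=0$ and $f'=a_j$ on $(j-1,j)$. Put $G(e^{-s}):=e^{-f(s)}$ and
\[
M[a](t):=\int_0^tG(u)\frac{du}u\Big/\int_0^1G(u)\frac{du}u,\qquad0\le t\le1.
\]
Since $G(u)/u$ is non-decreasing, $M=M[a]$ is convex. For $0<\theta,t\le1$ we have $\theta^bG(t)\le G(\theta t)\le\theta^rG(t)$. It follows that $b^{-1}G\le M\le bG$ on $(0,1]$, and that $M$, extended by $t^b$, is an Orlicz function with
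\begin{equation}\label{rb}
\theta^bM(t)\le M(\theta t)\le\theta^rM(t),\qquad0\le\theta\le1,\ t\ge0.
\end{equation}
By dominated convergence, the map $a\mapsto M[a]$ is continuous from $[1,b]^{\mathbb N}$, with the product topology, into $C[0,1]$. Also, $M_{e^{-\tau}}=M[a^{\langle\tau\rangle}]$ on $[0,1]$. In particular, for integers $\tau,j\ge0$,
\begin{equation}\label{dict}
\Big|\log\frac{M_\lambda(t)}{t^q}+S_j^q(a^{\langle\tau\rangle})\Big|\le\log b,\qquad\lambda=e^{-\tau},\ t=e^{-j}.
\end{equation}
Consequently, $\alpha_M$ and $\beta_M$ are the lower and the upper limit of the means of the subwords of $a$, as their length tends to infinity.

\begin{definition}
An infinite word $a$ is \emph{$p$-balanced} if for every $\xi>0$ there is a constant $C_\xi$ with the following property. For each $L$ there is a finitely supported probability measure $\nu$ on $\{0,1,\dots\}$ such that
\[
\int\exp\big(\xi|S_j^p(a^{\langle\tau\rangle})|\big)\,d\nu(\tau)\le C_\xi,\qquad0\le j\le L.
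\]
\end{definition}

\begin{lemma}\label{positive}
Let $r>1$ and $p\ge1$. If $a$ is $p$-balanced, then $p\in Q(\ell_{M[a]})$.
\end{lemma}

\begin{proof}
Put $M=M[a]$, $N(t)=t^p$ and $h=h(\lambda,t):=M_\lambda(t)/t^p$. By \eqref{rb}, $M_\lambda(vt)\ge v^rht^p$ for $v\ge1$. Hence
\[
M^*_\lambda(t^{p-1})=\sup_{v\ge0}\big(vt^p-M_\lambda(vt)\big)\le t^p\max\{1,h^{-1/(r-1)}\}.
\]
So $\Psi_1(\lambda,t)\le2t^p\exp(\xi|\log h|)$, where $\xi:=\max\{1,1/(r-1)\}$. If $\lambda=e^{-\tau}$ and $j=\lfloor\log(1/t)\rfloor$, then \eqref{rb} and \eqref{dict} give
\[
|\log h|\le|S_j^p(a^{\langle\tau\rangle})|+\log b+b+p.
\]
Thus the image $\mu$ of $\nu$ under $\tau\mapsto e^{-\tau}$ satisfies $\int\Psi_1(\lambda,t)\,d\mu\le Ct^p$ on $[e^{-L},1]$, with $C$ independent of $L$. Now apply \eqref{scale} and Theorem \ref{crit}.
\end{proof}

To exclude an exponent $q$, we measure how strongly the partial sums concentrate. For a finite word $w$ and $R>0$, put
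\[
\kappa_{q,R}(w):=\frac1{|w|}\sup_{c\in\mathbb R}\#\{0\le j<|w|:\ |S_j^q(w)-c|\le R\}.
\]
Note that $|w|\kappa_{q,R}(w)$ is subadditive under concatenation of words.

\begin{lemma}\label{negative}
Let $q\ge1$. Suppose that for every $R>0$ there is $L$ such that $\kappa_{q,R}(w)<4/5$ for all subwords $w$ of $a$ of length $L$. Then $q\notin Q(\ell_{M[a]})$.
\end{lemma}

\begin{proof}
Otherwise \eqref{aver} holds for $M=M[a]$, $N(t)=t^q$ and some $K$, with measures supported by the points $e^{-\tau}$. Put $R:=\log(b(6K)^b)$. Take the corresponding $L$, and then the measure $\mu$ for $\delta=e^{-L}$.

Fix $0\le j<L$ and put $t=e^{-j}$. By Markov's inequality, $\Psi_K(\lambda,t)\le5t^q$ on a set of $\mu$-measure at least $4/5$. For $\lambda=e^{-\tau}$ in this set we have $M_\lambda(t)\le5K^bt^q$. Also, by Young's inequality,
\[
6t^q=6Kt\cdot\frac{t^{q-1}}K\le M_\lambda(6Kt)+5t^q\le(6K)^bM_\lambda(t)+5t^q.
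\]
Hence $(6K)^{-b}\le M_\lambda(t)/t^q\le(6K)^b$, and \eqref{dict} gives $|S^q_j(a^{\langle\tau\rangle})|\le R$. Averaging over $j$, we find one $\tau$ for which this holds for at least $4L/5$ values of $j<L$. This contradicts the choice of $L$.
\end{proof}

The next proposition is the core of the argument. Its proof is given in Section \ref{S-words}.

\begin{proposition}\label{word}
Let $1<\alpha\le\beta<\infty$, and let $H\subset[\alpha,\beta]$ be an $F_\sigma$-set. There is an infinite word $a$, with letters in $[\alpha-\frac{\alpha-1}2,\beta+\frac{\alpha-1}2]$, that has the following properties.

$(a)$ As the length tends to infinity, the means of the subwords of $a$ have lower limit $\alpha$ and upper limit $\beta$.

$(b)$ For every initial subword $w$ of $a$ and every $\varepsilon>0$, each sufficiently long subword of $a$ contains a subword that is $\varepsilon$-close to $w$.

$(c)$ The word $a$ is $p$-balanced for every $p\in H$.

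$(d)$ If $q\in[1,\infty)\setminus H$ and $R>0$, then $\kappa_{q,R}(w)\le3/4$ for all sufficiently long subwords $w$ of $a$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\Rightarrow(ii)$. Let $Q_K$ be the set of all $p\ge1$ for which condition $(iii)$ of Theorem \ref{crit} holds with $N(t)=t^p$ and the constant $K$. Let $p$ belong to the closure of $Q_K$, and fix $\delta$. There is $q\in Q_K$ such that $1/2\le t^{p-q}\le2$ on $[\delta,1]$. The measure corresponding to $q$ and $\delta$ satisfies
\[
\int\Big(M_\lambda\Big(\frac t{2K}\Big)+M^*_\lambda\Big(\frac{t^{p-1}}{2K}\Big)\Big)d\mu(\lambda)\le t^q\le2t^p,\qquad\delta\le t\le1.
\]
So $p\in Q_{4K}$ by \eqref{scale}. Hence $Q(\ell_M)=\bigcup_{K\in\mathbb N}\overline{Q_K}$ is an $F_\sigma$-set.

If $\alpha_M=1$, then $\ell_M$ contains $\ell_1$, so its basis is not shrinking. Thus there are a normalized block sequence $(z_n)$, with finite supports $I_n$, and a norm-one functional $y$ such that $\inf_n\langle z_n,y\rangle>0$. Lemma \ref{blocks}, applied with $N(t)=t$, $u_n=|z_n|$ and $v_n=|y|\chi_{I_n}$, and Theorem \ref{crit} show that $1\in Q(\ell_M)$.

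\smallskip
$(ii)\Rightarrow(i)$, \emph{the case $\alpha>1$.} Take the word $a$ from Proposition \ref{word} and put $M:=M[a]$. By $(a)$, the indices of $M$ are $\alpha$ and $\beta$. By $(c)$, $(d)$ and Lemmas \ref{positive} and \ref{negative}, we have $Q(\ell_M)=H$.

To see that $M$ is minimal, let $F=\lim_nM_{\omega_n}\in E_M$ and $\varepsilon>0$. By $(b)$ and the continuity of $a\mapsto M[a]$, there is $\Lambda$ such that every interval of length $\Lambda$ in $[0,\infty)$ contains an integer $\tau$ with $\|M_{e^{-\tau}}-M\|_{C[0,1]}\le\varepsilon$. So we can find $\theta_n\in[e^{-\Lambda},1]$ with $\|M_{\omega_n\theta_n}-M\|_{C[0,1]}\le\varepsilon$. If $\theta$ is a cluster point of $(\theta_n)$, then $\|F_\theta-M\|_{C[0,1]}\le\varepsilon$. Hence $M\in E_F$.

\smallskip
\emph{The case $\alpha=1$.} If $\beta=1$, take $M(t)=t$. Let $\beta>1$. For $n\ge1$, let $a^{(n)}$ be the word given by Proposition \ref{word} for the interval
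\[
J_n:=[1+2^{-n}(\beta-1),\,1+2^{1-n}(\beta-1)]
\]
and the set $H\cap J_n$. Its letters lie in $[1,1+3\cdot2^{-n}(\beta-1)]$. In particular, they do not exceed $\beta$ if $n\ge2$.

Choose a sequence $(n_i)$ in which every positive integer occurs infinitely often. Let $a$ be the concatenation of the pieces $w^{1},w^{2},\dots$, where $w^i$ is the initial subword of $a^{(n_i)}$ of length $i$. A subword of $a$ of length $L$ meets $O(\sqrt L)$ pieces. Together with $(a)$, this shows that $M:=M[a]$ has indices $1$ and $\beta$.

Each $a^{(n)}$ is a coordinatewise limit of shifts of $a$. Hence $E_M$ contains all the functions $M[a^{(n)}]$, and also their limit $t$. By the case already treated, $H\subset Q(\ell_M)$.

Now let $q>1$, $q\notin H$ and $R>0$. For all but finitely many $n$, the letters of $a^{(n)}$ are at most $(1+q)/2$. For these $n$, every subword $w$ of $a^{(n)}$ satisfies $|w|\kappa_{q,R}(w)\le4R/(q-1)+1$. To the remaining $n$ we apply $(d)$. We obtain a constant $B$ such that
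\[
|w|\kappa_{q,R}(w)\le\tfrac34|w|+B
\]
for all subwords $w$ of all the words $a^{(n)}$. By subadditivity, the subwords of $a$ of length $L$ satisfy $\kappa_{q,R}\le3/4+O(L^{-1/2})$. So $q\notin Q(\ell_M)$ by Lemma \ref{negative}.
\end{proof}

\section{Applications to the local theory: uniformly complemented copies of $\ell_p^n$}\label{S-local}

For a Banach space $X$, let $Q_{\mathrm{loc}}(X)$ be the set of all $p\in[1,\infty)$ for which there are operators $T_n:\ell_p^n\to X$ and $S_n:X\to\ell_p^n$ with $S_nT_n=\mathrm{Id}$ and $\sup_n\|S_n\|\|T_n\|<\infty$. Clearly, $Q(X)\subset Q_{\mathrm{loc}}(X)$. For Orlicz sequence spaces the two sets can differ only at $p=2$. The passage to disjoint vectors in the next proof is a square function argument of a familiar kind (cf.\ \cite{JMST}).

\begin{proposition}\label{local}
If $p\ne2$ and $p\in Q_{\mathrm{loc}}(\ell_M)$, then $p\in Q(\ell_M)$.
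\end{proposition}

\begin{proof}
We may assume that $\|T_n\|=1$ and $\|S_n\|\le C$. Fix $n$ and put $x_i:=T_ne_i$ and $y_i:=S_n^*e_i$. By the Cauchy--Schwarz and Khintchine inequalities,
\[
\sum_{i=1}^n|x_i|\le\sqrt{2n}\ \mathbb E\Big|\sum_{i=1}^n\epsilon_ix_i\Big|
\]
coordinatewise, where the $\epsilon_i$ are independent random signs. The same holds for the $y_i$. Using also the triangle inequality, we get
\begin{align*}
\Big\|\sum|x_i|\Big\|_M&\le\min\{n,\sqrt2\,n^{1/2+1/p}\},\\
\Big\|\sum|y_i|\Big\|'_M&\le C\min\{n,\sqrt2\,n^{3/2-1/p}\}.
\end{align*}
Therefore
\[
\sum_{i,j=1}^n\langle|x_j|,|y_i|\rangle\le\sqrt2\,Cn^{2-|1/p-1/2|}=o(n^2).
\]
Given $m$, take $n$ large and average over the $m$-element subsets of $\{1,\dots,n\}$. We find such a subset $\sigma$ with $\sum_{i,j\in\sigma,\,i\ne j}\langle|x_j|,|y_i|\rangle\le1/4$.

For $i\in\sigma$, let $B_i$ be the set of coordinates at which $|x_i|>|x_j|$ for all $j\in\sigma\setminus\{i\}$. These sets are pairwise disjoint, and outside $B_i$ we have $|x_i|\le\sum_{j\in\sigma\setminus\{i\}}|x_j|$. Since $\langle x_i,y_i\rangle=1$, it follows that $\langle|x_i|\chi_{B_i},|y_i|\rangle\ge3/4$. Choose finite sets $I_i\subset B_i$ with $\langle|x_i|\chi_{I_i},|y_i|\rangle\ge1/2$. By \eqref{diag}, Lemma \ref{blocks} applies to $u_i=|x_i|\chi_{I_i}$ and $v_i=|y_i|\chi_{I_i}/C$, with $N(t)=t^p$ and $\gamma=1/(2C)$. Theorem \ref{crit} completes the proof.
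\end{proof}

\begin{theorem}
A set $H$ equals $Q_{\mathrm{loc}}(X)$ for some infinite-dimensional Banach space $X$ of non-trivial type if and only if $H$ is an $F_\sigma$-set which contains $2$ and lies in a compact subinterval of $(1,\infty)$. In this case $X$ can be taken to be a reflexive minimal Orlicz sequence space.
\end{theorem}

\begin{proof}
Let $X$ have non-trivial type. Then it also has finite cotype, so $Q_{\mathrm{loc}}(X)$ lies in a compact subinterval of $(1,\infty)$. By the theorems of Figiel and Tomczak-Jaegermann \cite{FT79} and Pisier \cite{Pis82}, $X$ contains $\ell_2^n$ uniformly complemented. The Banach--Mazur distance between $\ell_p^n$ and $\ell_q^n$ is at most $n^{|1/p-1/q|}$. Hence a limit of exponents that are admissible with the constant $C$ is admissible with the constant $2C$. This shows that $Q_{\mathrm{loc}}(X)$ is an $F_\sigma$-set.

Conversely, Theorem \ref{main} provides a minimal $M$ with $\alpha_M>1$ and $Q(\ell_M)=H$. A reflexive Orlicz sequence space has non-trivial type. Since $2\in H$, Proposition \ref{local} gives $Q_{\mathrm{loc}}(\ell_M)=H$.
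\end{proof}

\section{The proof of Proposition \ref{word}}\label{S-words}

We build the word level by level. At each level, every exponent $p$ has its own word of mean $p$. This word begins with a relatively short head, which contains approximate copies of all the words of the preceding level. Its tail carries an oscillation whose amplitude grows with the level. The oscillation is switched off from some level on precisely when $p\in H$.

Concatenation is written as a product, and $w+c$ denotes the word obtained by adding $c$ to every letter of $w$.

\subsection{The construction}

Write $H=\bigcup_{k\ge0}H_k$, where $H_0\subset H_1\subset\dots$ are compact, possibly empty, sets. Put $\varepsilon_k:=2^{-k-2}(\alpha-1)$. Then $\sum_{j\ge k}\varepsilon_j=2\varepsilon_k$ and $2\varepsilon_0=(\alpha-1)/2$. Let $b:=\beta+2\varepsilon_0$.

We define inductively words $W_k(p)$, $p\in[\alpha,\beta]$, of a common length $L_k$. The word $W_k(p)$ will have mean $p$, and its letters will be within $\sum_{j<k}\varepsilon_j$ of $[\alpha,\beta]$. We start with the one-letter words $W_0(p):=(p)$.

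Suppose that the words $W_k(p)$ are defined. They form a bounded subset of $\mathbb R^{L_k}$. So there are $q_1,\dots,q_d\in[\alpha,\beta]$ such that every $W_k(p)$ is $\varepsilon_k$-close to some $W_k(q_i)$. Take an integer $h\ge d\beta/\varepsilon_k$ and put $c(p):=h^{-1}\sum_{i=1}^d(p-q_i)$, so that $|c(p)|\le\varepsilon_k$. The \emph{head}
\[
U_k(p):=W_k(p)\,W_k(q_1)\cdots W_k(q_d)\,\big(W_k(p)+c(p)\big)^h
\]
has mean $p$ and length $A_k:=(1+d+h)L_k$. The \emph{tail} is
\[
V_k(p):=\begin{cases}
W_k(p)^{2n_k},&p\in H_k,\\
\big(W_k(p)+\varepsilon_k\big)^{n_k}\big(W_k(p)-\varepsilon_k\big)^{n_k},&p\notin H_k.
\end{cases}
\]
We set $W_{k+1}(p):=U_k(p)V_k(p)$, so that $L_{k+1}=A_k+2n_kL_k$. The integer $n_k$ is chosen last, and so large that
\begin{equation}\label{nk}
n_k\min\{1,\varepsilon_k\}\ge k+1,\qquad\theta_k:=\frac{A_k}{L_{k+1}}\le2^{-k-5}e^{-kA_k}.
\end{equation}
In particular, $\sum_k\theta_k\le1/16$. This completes the inductive step.

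Each $W_k(p)$ is an initial subword of $W_{k+1}(p)$. Let $a$ be the infinite word that begins with $W_k(\alpha)$ for every $k$. Its letters lie in the required interval.

\begin{lemma}\label{structure}
$(i)$ For each $k$, the word $a$ is a concatenation of words of the form $W_k(p)+c$, where $p\in[\alpha,\beta]$ and $|c|\le2\varepsilon_k$.

$(ii)$ For all $k$, $p\in[\alpha,\beta]$ and $\varepsilon>0$, each sufficiently long subword of $a$ contains a subword that is $\varepsilon$-close to $W_k(p)$.
\end{lemma}

\begin{proof}
Every word of level $j+1$ is a concatenation of words of level $j$, each changed by a constant of modulus at most $\varepsilon_j$. This gives $(i)$.

For $(ii)$, take $l\ge k$ with $2\varepsilon_l\le\varepsilon$. By $(i)$, a subword of length $2L_{l+1}$ contains a whole word $W_{l+1}(p')+c$ with $|c|\le\varepsilon_l$. The head of the latter contains a subword that is $2\varepsilon_l$-close to $W_l(p)$, and $W_l(p)$ begins with $W_k(p)$.
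\end{proof}

Part $(i)$ of the lemma shows that the limit points of the means of long subwords lie in $[\alpha,\beta]$. Part $(ii)$, with $p=\alpha$ and $p=\beta$, shows that both endpoints are such limit points. This proves $(a)$. Property $(b)$ is part $(ii)$ with $p=\alpha$.

\subsection{Proof of $(c)$}

Let $p\in H_l$. For $k\ge l$ and $0\le i<L_k$, put $X_k(i):=S_i^p(W_k(p))$ and
\[
m_k(\xi):=\frac1{L_k}\sum_{i=0}^{L_k-1}\exp(\xi|X_k(i)|).
\]
The head $U_k(p)$ and the word $W_k(p)$ both have mean $p$, and the tail is $W_k(p)^{2n_k}$. So along the tail $X_{k+1}$ repeats the values of $X_k$ periodically. Along the head we have $|X_{k+1}|\le bA_k$. Hence
\[
m_{k+1}(\xi)\le m_k(\xi)+\theta_ke^{\xi bA_k},
\]
and \eqref{nk} implies that $\sup_{k\ge l}m_k(\xi)<\infty$ for every $\xi>0$.

Given $L$, take $k\ge l$ with $L_k\ge L$. The word $W_k(p)^2$ is a subword of $W_{k+1}(p)$. By Lemma \ref{structure}$(ii)$, there is $\tau_0$ such that the first $2L_k$ letters of $a^{\langle\tau_0\rangle}$ form a word that is $(1/L_k)$-close to $W_k(p)^2$. For $0\le i<L_k$ and $0\le j\le L_k$ we then have
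\[
|S_j^p(a^{\langle\tau_0+i\rangle})|\le|X_k(i)|+|X_k((i+j)\bmod L_k)|+1.
\]
Let $\nu$ be the uniform distribution on $\{\tau_0,\dots,\tau_0+L_k-1\}$. By the Cauchy--Schwarz inequality,
\[
\int\exp\big(\xi|S^p_j(a^{\langle\tau\rangle})|\big)\,d\nu(\tau)\le e^\xi m_k(2\xi),\qquad0\le j\le L.
\]
Thus $a$ is $p$-balanced.

\subsection{Proof of $(d)$}

Fix $q\notin H$ and $R>0$, and write $\kappa$ for $\kappa_{q,R}$. If the mean of a word $w$ differs from $q$ by at least $\eta>0$, then
\begin{equation}\label{drift}
\kappa(w^n)\le\frac{2R/\eta+1}n.
\end{equation}
Indeed, for fixed $0\le j<|w|$, the sums $S^q_{i|w|+j}(w^n)$, $0\le i<n$, form an arithmetic progression whose step has modulus at least $\eta$.

By \eqref{nk}, we can choose $l$ with $(2R/\varepsilon_l+1)/n_l\le1/16$. Since $H_l$ is compact and $q\notin H_l$, there is $\eta>0$ such that $|p-q|\ge\eta$ for all $p\in H_l$. Next choose $k>l$ with $\varepsilon_k\le\eta/2$ and $(4R/\eta+1)/n_k\le1/2$. We claim that
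\begin{equation}\label{claim}
\kappa(W_{k+1}(p)+c)\le5/8\qquad\text{for all }p\in[\alpha,\beta],\ |c|\le\varepsilon_k.
\end{equation}

Suppose first that $p\in H_l$. Then $V_k(p)+c=(W_k(p)+c)^{2n_k}$ and $|p+c-q|\ge\eta/2$. By \eqref{drift} and subadditivity, the left-hand side of \eqref{claim} is at most $\theta_k+1/4\le5/8$.

Now suppose that $p\notin H_l$, and put
\[
\kappa_j:=\sup_{c\in\mathbb R}\kappa(W_j(p)+c).
\]
For every real $c$, at least one of the numbers $p+c\pm\varepsilon_l$ differs from $q$ by at least $\varepsilon_l$. So, by \eqref{drift}, one of the two halves of $V_l(p)+c$ has $\kappa\le1/16$. The rest of $W_{l+1}(p)+c$ makes up the proportion $(1+\theta_l)/2$ of its length. Hence
\[
\kappa_{l+1}\le\frac12+\theta_l+\frac1{16}.
\]
At every level $j$, the tail $V_j(p)$ is a concatenation of words of the form $W_j(p)+c$. Therefore $\kappa_{j+1}\le\theta_j+\kappa_j$. It follows that $\kappa_{k+1}\le1/2+1/16+\sum_j\theta_j\le5/8$, and \eqref{claim} is proved.

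By Lemma \ref{structure}$(i)$ and \eqref{claim}, the word $a$ is a concatenation of words of length $L_{k+1}$, each with $\kappa\le5/8$. A subword $w$ of $a$ consists of whole words of this kind and of fewer than $2L_{k+1}$ further letters. If $|w|\ge16L_{k+1}$, we conclude that $\kappa(w)\le5/8+1/8=3/4$. This proves $(d)$ and completes the proof of Proposition \ref{word}. \qed

\section*{Appendix: Orlicz function spaces}

In this Appendix, $F$ denotes an Orlicz function on $[0,\infty)$ whose values at large arguments are not modified, and $F_\lambda(t):=F(\lambda t)/F(\lambda)$ for all $\lambda>0$. The minimality in Theorem \ref{main} allows us to pass directly from sequence spaces to function spaces.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $H$ be an $F_\sigma$-subset of a compact subinterval of $(1,\infty)$. There is an Orlicz function $F$ such that $L_F[0,1]$ and $L_F(0,\infty)$ are reflexive and}
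\[
Q(L_F[0,1])=Q(L_F(0,\infty))=H\cup\{2\}.
\]

\begin{proof}
Let $M$ be the minimal function constructed in the proof of Theorem \ref{main} for the set $H$. It satisfies \eqref{rb} with some $r>1$. Hence, along some sequence $\lambda\to0$, the functions $M_\lambda$ converge locally uniformly on $[0,\infty)$ to an Orlicz function $F$ that also satisfies \eqref{rb}. So both function spaces are reflexive. Moreover, the restriction of $F_\lambda$ to $[0,1]$ belongs to $E_M$ for every $\lambda>0$.

The limit points of $F_\lambda$ in $C[0,1]$, as $\lambda\to\infty$, form a non-empty closed subset of $E_M$. This subset is invariant under $G\mapsto G_\theta$ for $0<\theta\le1$. By minimality, it contains $M$. Choose $\omega_n$ such that $\sum1/F(\omega_n)\le1$ and $\|F_{\omega_n}-M\|_{C[0,1]}\le2^{-n}$, and take disjoint sets $B_n\subset[0,1]$ of measure $1/F(\omega_n)$. Then
\[
\int_0^1F\Big(\Big|\sum_nz_n\omega_n\chi_{B_n}\Big|\Big)=\sum_nF_{\omega_n}(|z_n|),
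\]
and for $\|z\|_\infty\le1$ this differs from $\rho_M(z)$ by at most $1$. So the functions $\omega_n\chi_{B_n}$ span a copy of $\ell_M$, which is the range of an averaging projection. The Rademacher functions span a complemented copy of $\ell_2$ in the reflexive space $L_F[0,1]$ \cite[Theorem~2.b.4]{LT79}. Thus
\[
H\cup\{2\}\subset Q(L_F[0,1])\subset Q(L_F(0,\infty)).
\]

Conversely, let $p\in Q(L_F(0,\infty))$ and $p\ne2$. Let $P_k$ be the averaging projection onto the span of the characteristic functions of the dyadic intervals of length $2^{-k}$ in $(0,k)$. The projections $P_k$ have norm one and converge strongly to the identity. Therefore, for each $n$, the identity of $\ell_p^n$ factors through the range of some $P_k$, with a constant independent of $n$.

This range is isometric to a finite section $\ell_G^m$ of $\ell_G$, where $G=F_\omega\in E_M$ and $F(\omega)=2^k$. The space $\ell_G^m$ is $2$-isomorphic to $\ell^m_{M_\lambda}$ for a suitable $\lambda$. By \eqref{round} and the remarks preceding \eqref{product}, $\ell_{M_\lambda}$ is $16^b$-isomorphic to the range of an averaging projection in $\ell_M$. Hence $p\in Q_{\mathrm{loc}}(\ell_M)$, and Proposition \ref{local} gives $p\in Q(\ell_M)=H$.
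\end{proof}

\end{document}
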